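\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\emph{Proof.}\ }{\hspace*{\fill}$\square$\medskip}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\head}[1]{\medskip\noindent\emph{#1}\\}

\title{Steady waveless flow of an infinitely deep ideal fluid\\ into a sink exists for exactly one Froude number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The plane steady potential flow of a heavy ideal fluid of infinite depth into a submerged point sink is studied. It is proved that a symmetric flow without waves, that is, with a free boundary monotone on each side of the sink, exists for exactly one value of the Froude number, and that this flow is unique. It was found numerically by Tuck and Vanden-Broeck in 1984 and is regarded as the critical flow of selective withdrawal. The proof rests on the analytic continuation of the squared speed from the free boundary into the fluid. Existence follows from an operator equation for the jump of this function across a cut, and uniqueness from a comparison principle in the plane of its values. The free boundary has a cusp above the sink and is analytic and strictly concave on each side of the cusp.
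\end{abstract}

\section{Introduction}

Let a heavy ideal incompressible fluid occupy the domain $D=\{(x,y)\mid y<Y(x)\}$ below an unknown free boundary $\varGamma$. A point sink at $O=(0,-d)\in D$ removes the volume $m>0$ per unit time. We look for steady potential flows, so the velocity $\boldsymbol v=(v_x,v_y)$ satisfies
\begin{gather}
\partial_xv_x+\partial_yv_y=0,\quad \partial_xv_y-\partial_yv_x=0\quad\text{in } D\setminus\{O\},\label{1.1}\\
\boldsymbol v+\frac{m}{2\pi}\,\frac{\boldsymbol r}{|\boldsymbol r|^2}\ \text{ is bounded in } D,\qquad \boldsymbol r=(x,y+d).\label{1.2}
\end{gather}
The fluid does not cross $\varGamma$, and the pressure on $\varGamma$ is constant:
\begin{equation}\label{1.3}
\varGamma:\quad \boldsymbol v\cdot\boldsymbol n=0\ \ (x\ne0),\qquad |\boldsymbol v|^2+2gy=0 .
\end{equation}
Here $\boldsymbol n$ is the normal, $g>0$ is the gravitational acceleration, and the origin of $y$ is chosen so that the Bernoulli constant vanishes. We assume that the flow is symmetric about the $y$-axis, that $Y\in C(\mathbb R)\cap C^1(0,\infty)$, and that $\boldsymbol v$ is continuous in $\overline D\setminus\{O\}$. The flow is called \emph{waveless} if
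\begin{equation}\label{1.4}
Y'(x)\geqslant0\quad\text{for } x>0 .
\end{equation}
No asymptotics at infinity is prescribed. We shall see that $Y\to0$ there, so $d$ is the depth of the sink below the undisturbed level. The only dimensionless parameter is the Froude number
$$
\Fr=\frac{m}{\sqrt{gd^3}}.
$$

This is the basic model of selective withdrawal from a reservoir, where the main question is at which discharge the upper boundary of a layer is drawn into the outlet. An explicit flow with a cusp above the sink goes back to Sautreaux \cite{Sa} and Craya \cite{Cr}, but it requires the sink to lie at the top of a ridge with the angle $2\pi/3$. For the fluid without a bottom, Tuck and Vanden-Broeck \cite{TVB} discovered numerically a cusped flow at a single Froude number, $\Fr^2\approx12.622$. Their computation was confirmed and extended to other geometries in \cite{H85,VBK}. The two-layer flows computed in \cite{H95}, in which both fluids enter the sink, approach this flow as the discharge decreases. For this reason it is regarded as the critical one. We know of no earlier proof that it exists or that its Froude number is the only possible one.

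The closest rigorous result is due to Mestnikova and Starovoitov \cite{MS}. They proved the existence and uniqueness of a monotone cusped flow into a sink on the flat bottom of a finite layer, for all sufficiently large supercritical Froude numbers. Titova \cite{Ti} obtained existence for a sink in a depression of the bottom. In the supercritical regime the stream carries no waves, the Froude number is a free parameter, and an equation of the Nekrasov type can be solved in a cone of non-negative functions. Deep water is the opposite case. The fluid is at rest at infinity, its surface can carry arbitrarily short waves, and their absence is an additional condition that selects $\Fr$. There is no small parameter, and the free term of the Nekrasov equation changes sign.

We prove that \emph{there is a number $\Fr_*$ such that problem \eqref{1.1}--\eqref{1.4} has exactly one solution for $\Fr=\Fr_*$ and has none for $\Fr\ne\Fr_*$} (Theorem~\ref{main}). We give explicit bounds for $\Fr_*$, but do not verify the digits quoted above. Flows with a stagnation point above the sink (see \cite{HF}) have a non-monotone surface and are not considered.

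Our main object is the analytic continuation $P$ of $|\boldsymbol v|^2$ from $\varGamma$ into the fluid. Continuation by means of a complex differential equation is an idea of Lewy \cite{Le}. For Stokes waves, continuation to a slit plane and equations for the jump across the cut were studied in \cite{Ta,PT,Lu}. We continue $P$ along the level lines of a harmonic function whose conjugate is related to the flow force function of \cite{KLW}. The comparison of free boundaries by dilation is the method of Lavrentiev and Serrin (see \cite{Se}). Here it is applied in the plane of the variable $P$ instead of the physical plane.

Section~\ref{s2} introduces conformal variables and the function $P$. In Section~\ref{s3}, a solution is constructed (Theorem~\ref{exist}). In Section~\ref{s4}, we show that for every solution $P$ maps half of the flow domain conformally (Theorem~\ref{cont} and Lemma~\ref{conf}), and we deduce uniqueness (Theorems~\ref{uniq} and~\ref{main}). Section~\ref{s5} describes the free boundary (Theorem~\ref{shape}) and bounds $\Fr_*$ (Theorem~\ref{bounds}). An elementary growth lemma is proved in the Appendix.

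\section{Statement of the problem in conformal variables}\label{s2}

\subsection{The half-plane and the strip}

\noindent\emph{Dimensionless formulation.}\\
We choose the units so that $g=1$ and $m=2\pi$. Then
\begin{equation}\label{2.1}
\Fr^2=4\pi^2/d^3,
\end{equation}
and we treat $d$ as an unknown. Put $z=x+iy$ and $f=-v_x+iv_y$, which is the complex velocity of the reversed flow. Conditions \eqref{1.1}--\eqref{1.3} and the symmetry mean that $f-1/(z+id)$ is bounded and holomorphic in $D$, that $f(-\bar z)=-\overline{f(z)}$, and that
\begin{equation}\label{2.2}
\Im(f\,dz)=0,\qquad |f|^2=-2y\qquad\text{on }\varGamma .
\end{equation}
From now on, a \emph{solution} is a triple $(Y,f,d)$ with these properties that satisfies \eqref{1.4}. For any solution $Y<0$, since otherwise $f$ would vanish on a half-line of $\varGamma$ and hence identically. We write $C=iY(0)$ and $D^+=D\cap\{x>0\}$.

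\head{The half-plane.}
Let $z(t)$ map the half-plane $\Im t<0$ conformally onto $D$, with $z(-i)=-id$ and $z(\infty)=\infty$. It extends to a homeomorphism of the closures. By symmetry, $z(0)=C$ and the fourth quadrant $Q$ is mapped onto $D^+$. For real $u$, put $y(u)=\Im z(u)$.

\begin{lemma}\label{half}
For every solution, there is $\kappa>0$ such that
\begin{gather}
z'(t)=\kappa+\frac2\pi\int_0^\infty\frac{u\,dy(u)}{t^2-u^2},\label{2.3}\\
f(z(t))\,z'(t)=\frac{2t}{1+t^2}.\label{2.4}
\end{gather}
\end{lemma}
\begin{proof}
The negative harmonic function $\Im z(t)$ is the sum of $\kappa\Im t$ and the Poisson integral of the bounded even function $y(u)$. Here $\kappa>0$, because $D$ is unbounded below. Differentiation gives \eqref{2.3}.

The function $G(t)=\int f\,dz-\log(1+t^2)$ is holomorphic in the half-plane, and $\Im G$ is constant on the real axis. By reflection, $G$ is entire. Integrating $f$ along vertical segments that start on $\varGamma$, we find that $|\Im G|\leqslant c(1+|\Im z(t)|)\leqslant c'(1+|t|)$. Hence $G'$ is constant. It is real on the real axis and imaginary on the imaginary axis, so $G'=0$.
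\end{proof}

\head{The strip.}
The complex potential $w=\varphi+i\psi=\log(1+t^2)$ maps $Q$ onto the strip $\varSigma=\{-\pi<\psi<0\}$, which we identify with $D^+$. On the upper edge, the part $\varphi>0$ corresponds to $\varGamma$ and the part $\varphi<0$ to the segment $OC$. The lower edge corresponds to the ray below $O$. By \eqref{2.2} and \eqref{2.4}, $f$ is continuous and has no zeros in $\overline\varSigma$, and $dz/dw=1/f$. We write
$$
f=qe^{-i\eta},\qquad q>0,\qquad \eta=\arg z'(t)+\arg(t+1/t).
$$
In $Q$ we have $\Re(t+1/t)>0$, and $\Im z'\geqslant0$ by \eqref{2.3} and \eqref{1.4}. So $\eta$ is a bounded harmonic function. It equals $\pi/2$ on $OC$, $-\pi/2$ on the lower edge, and $\arctan Y'$ on $\varGamma$.

\begin{lemma}\label{angle}
For every solution, $|\eta|<\pi/2$ and $\partial_\psi\eta>0$ in $\varSigma$.
\end{lemma}
\begin{proof}
The first inequality follows from the maximum principle. It implies that $\partial_\varphi\log q=-\partial_\psi\eta\leqslant0$ on $OC$ and on the lower edge. On $\varGamma$, $q^2=-2y$ does not increase either. Fix $h>0$ and put $B=(f(w+h)/f(w))^{1/2}$. Then $\Re B\geqslant0$ in $\overline\varSigma$ and $|B|\leqslant1$ on the edges. The bounded function $(1-B)/(1+B)$ has a non-negative real part on the edges, hence everywhere. Thus $|B|\leqslant1$ in $\varSigma$, and $\partial_\psi\eta=-\partial_\varphi\log q\geqslant0$. This harmonic function is not identically zero, so it is positive.
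\end{proof}

\subsection{The equation for the squared speed}\label{s2.2}

On $\varGamma$, the function $P=q^2=-2y$ has the derivative $dP/d\varphi=-2q^{-1}\sin\eta$. Therefore it satisfies
\begin{equation}\label{ode}
\frac{dP}{dw}=i\Big(\frac1f-\frac fP\Big),\qquad\text{or equivalently}\qquad \frac{dP}{dz}=i\Big(1-\frac{f^2}{P}\Big).
\end{equation}
We regard \eqref{ode} as a differential equation in $\overline\varSigma$ with the given coefficient $f$. By Picard iteration, a non-zero initial value at a point of $\overline\varSigma$ determines a unique local solution, which is holomorphic in $\varSigma$ and $C^1$ up to the edges. Solutions cannot blow up at a finite point. Hence continuation along a path can stop only when $P\to0$.

On $OC$, equation \eqref{ode} reads $dP/d\varphi=-1/q-q/P$. So $P$ continues from $\varGamma$ to the whole upper edge as a positive function. By reflection, it is holomorphic in a neighbourhood of this edge. On the edge $dP/d\varphi<0$, except at the points of $\varGamma$ where $Y'=0$. We call these points \emph{flat}; they are isolated. Just below all other points of the edge, $\Im P>0$.

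On the lower edge we write $z=-ib$, $b>d$. For a solution $P=-a+i\rho$ of \eqref{ode} on this edge,
\begin{equation}\label{wall}
\frac{dP}{db}=1+\frac{q^2}{P},\qquad \frac{d\rho}{db}=-\frac{q^2\rho}{|P|^2},\qquad \frac{d(a\rho)}{db}=-\rho .
\end{equation}

\begin{lemma}\label{decay}
For every solution, $zf(z)\to2$ as $z\to\infty$ in $\overline D$. Moreover, $Y\to0$ and $Y'\to0$ as $x\to\infty$.
\end{lemma}
\begin{proof}
By \eqref{2.3}, $z'-\kappa$ is the Cauchy transform of the finite measure $dy/\pi$. By Kolmogorov's weak type inequality, the set of real $u$ with $|z'(u)-\kappa|>\varepsilon$ has finite measure for each $\varepsilon>0$. The function $q=2u/((1+u^2)|z'(u)|)$ is monotone for $u>0$, so $uq\to2/\kappa$. Thus $Y\to0$ and $|z'(u)|\to\kappa$. Since $\arg z'$ is bounded in the half-plane, $\log z'$ is the Poisson integral of its boundary values. Hence $|z'(t)|\to\kappa$, and $q\sim(2/\kappa)e^{-\varphi/2}$ uniformly in $\overline\varSigma$ as $\varphi\to+\infty$.

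Take a large $\varphi_0$ on the upper edge and put $q_0=q(\varphi_0)$. In the half-disk $|w-\varphi_0|<q_0^3/12$, $\psi\leqslant0$, equation \eqref{ode} gives $|dP/dw|\leqslant6/q_0$ as long as $|P-q_0^2|\leqslant q_0^2/2$. So $P$ exists in this half-disk and obeys the latter bound. After reflection, the functions $q_0^{-2}P(\varphi_0+q_0^3\omega)$ are holomorphic and uniformly bounded for $|\omega|<1/12$. They tend to $1$ for real $\omega$ as $\varphi_0\to\infty$. By Vitali's theorem, their derivatives at $0$, which equal $-2\sin\eta(\varphi_0)$, tend to zero. Thus $Y'\to0$, and the Poisson formula gives $z'(t)\to\kappa$ uniformly. It remains to use \eqref{2.4}.
\end{proof}

\section{Solvability of the problem}\label{s3}

\subsection{An operator equation on the cut}

Put $s=e^w=1+t^2$. The strip becomes the half-plane $\Im s<0$. The ray below the sink becomes the lower side of the cut
$$
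s=-\sigma,\qquad t=-ir,\qquad \sigma=r^2-1,\qquad r>1 .
$$
Functions of $r$ are also regarded as functions of $\sigma$. We seek $P$ holomorphic outside this cut, and take the product $M=a\rho=-\frac12\Im P^2$ on the cut as the unknown. The definitions below are designed so that a fixed point satisfies the last equation in \eqref{wall}, with $k=db/dr$.

Let $N(r)=2\exp(-(r-2)_+^2/10)$, where $c_+=\max\{c,0\}$. Consider the closed convex set
$$
\mathcal K=\{M\in C[1,\infty)\mid 0\leqslant M\leqslant N\}
$$
with the uniform norm. For $M\in\mathcal K$ and $s\notin(-\infty,0]$, put
\begin{equation}\label{3.1}
V(s)=\frac2\pi\int_0^\infty\frac{\sigma M\,d\sigma}{s+\sigma},\qquad P(s)=\frac{\sqrt{V(s)}}{\sqrt s},
\end{equation}
with the principal roots. Since $\Im V\geqslant0$ for $\Im s<0$, the equality
\begin{equation}\label{3.2}
\sqrt{V}(-\sigma-i0)=\sqrt\sigma\,(\rho+ia)
\end{equation}
defines non-negative functions $\rho$ and $a$ almost everywhere. Then $P(-\sigma-i0)=-a+i\rho$. Also $a\rho=M$, because $\Im V(-\sigma-i0)=2\sigma M$. Finally, let
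\begin{gather*}
\mu_n=\frac1\pi\int_1^\infty\frac{\rho\,dr}{r^n},\qquad k(r)=\frac1\pi\int_1^\infty\Big(\frac1{u^2}-\frac1{(u+r)^2}\Big)\rho(u)\,du,\\
\varPhi(M)(r)=\min\Big\{N(r),\ \Big(1-\int_1^rk(u)\rho(u)\,du\Big)_+\Big\}.
\end{gather*}
We shall solve the equation $M=\varPhi(M)$ and show that neither truncation is active.

\subsection{Auxiliary results}

We use the Stieltjes representation theorem (see \cite[Chapter 7]{SSV}). Let $F$ be holomorphic outside $(-\infty,0]$ and non-negative on $(0,\infty)$, with $F(+\infty)=0$ and $\Im F\geqslant0$ for $\Im s<0$. Then $F(s)=\frac1\pi\int_{[0,\infty)}(s+\sigma)^{-1}d\nu(\sigma)$, where $\nu$ is the vague limit of $\Im F(-\sigma-i\varepsilon)\,d\sigma$ as $\varepsilon\searrow0$.

\begin{lemma}\label{repr}
For every $M\in\mathcal K$,
\begin{equation}\label{3.3}
P(s)=\frac1\pi\int_0^\infty\frac{\rho\,d\sigma}{s+\sigma},\qquad \sqrt{V(s)}=\frac1\pi\int_0^\infty\frac{\sqrt\sigma\,a\,d\sigma}{s+\sigma}.
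\end{equation}
The map $M\mapsto\rho$ is continuous from $\mathcal K$ to $L^1((1,\infty),dr)$. Its range is bounded and uniformly integrable.
\end{lemma}
\begin{proof}
If $M\not\equiv0$ and $\Im s<0$, then $0<\arg V<|\arg s|$, whence
\begin{equation}\label{3.4}
\tfrac12|\arg s|<\arg P<|\arg s| .
\end{equation}
So the representation theorem applies to $P$ and $\sqrt V$. On the lines $\Im s=-\varepsilon$, the Cauchy integral $V$ is bounded in $L^2$ uniformly in $\varepsilon$. Hence $\sqrt V$ is bounded in $L^4$ and, by H\"older's inequality, $P$ is bounded in $L^{5/4}_{\rm loc}$. The representing measures are therefore absolutely continuous, which gives \eqref{3.3}.

By dominated convergence and the $L^2$ bound for the Hilbert transform, the map $M\mapsto V(-\sigma-i0)$ is bounded and continuous from $\mathcal K$ to $L^2(d\sigma)$. In the closed upper half-plane, $|\sqrt{V_1}-\sqrt{V_2}|^2\leqslant|V_1-V_2|$. Thus $M\mapsto\sqrt\sigma\rho$ is bounded and continuous into $L^4(d\sigma)$. Now
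$$
\rho\,dr=\sqrt\sigma\rho\,\frac{d\sigma}{2\sqrt{\sigma(1+\sigma)}},
$$
and the last weight belongs to $L^{4/3}(0,\infty)$. H\"older's inequality completes the proof.
\end{proof}

The next estimate does not depend on the size of $M$.

\begin{lemma}\label{key}
If $M\in\mathcal K$ and $M\not\equiv0$, then $\mu_1/2<\mu_3<\mu_1$ and $\int_2^\infty (a/k)\,dr\leqslant10$.
\end{lemma}
\begin{proof}
By \eqref{3.3}, $P(1)=2\mu_1>0$ and $P'(1)=-2\mu_3$. The function $V=sP^2$ has $V'(1)<0$, which means that $\mu_3>\mu_1/2$. The inequality $\mu_3<\mu_1$ is obvious. Since $u^{-2}-(u+1)^{-2}\geqslant\frac34u^{-3}$ for $u\geqslant1$, we have $k(r)\geqslant k(1)\geqslant\frac34\mu_3\geqslant\frac38\mu_1$ for $r\geqslant1$. The second formula in \eqref{3.3} at $s=1$ gives
$$
2\mu_1=\frac2\pi\int_1^\infty\frac{\sqrt{r^2-1}}{r}\,a\,dr\geqslant\frac{\sqrt3}{\pi}\int_2^\infty a\,dr .
$$
Hence $\int_2^\infty(a/k)\,dr\leqslant16\pi/(3\sqrt3)<10$.
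\end{proof}

\subsection{Construction of the flow}

\begin{theorem}\label{fixed}
There is a positive function $M\in\mathcal K$ such that
\begin{equation}\label{3.5}
M'(r)=-k(r)\rho(r)\quad\text{for } r>1 .
\end{equation}
The corresponding functions $V$ and $P$ are $C^1$ up to each side of the cut $s<0$.
\end{theorem}
\begin{proof}
By Lemma~\ref{repr}, $\varPhi$ maps $\mathcal K$ continuously into itself, and $\varPhi(\mathcal K)$ is equicontinuous. As $N\to0$ at infinity, this set is relatively compact. Schauder's theorem gives a fixed point $M$, and $M(1)=1$. Since $\rho\in L^4_{\rm loc}(1,\infty)$, the function $M$ is locally H\"older continuous on $(1,\infty)$. By the Plemelj--Privalov theorem, $V$ is locally H\"older continuous up to each side of the cut $s<0$, and so are $\rho$ and $a$.

Let $[1,r_1)$ be the largest interval on which $0<M<N$. On it, $M'=-k\rho=-kM/a$. The Cauchy--Schwarz inequality and Lemma~\ref{key} give
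$$
\log M(r)=-\int_1^r\frac ka\,du\leqslant-\frac{(r-2)_+^2}{10},
$$
that is, $M\leqslant N/2$. Suppose that $r_1<\infty$. Then $M(r_1)=0$, and $M=0$ for $r>r_1$ by the definition of $\varPhi$. For $\sigma_1=r_1^2-1$ we get
$$
V(-\sigma_1-i0)=\frac2\pi\int_0^{\sigma_1}\frac{\sigma M\,d\sigma}{\sigma-\sigma_1}<0 .
$$
By \eqref{3.2}, $a(r_1)>0$. So $k/a$ is bounded near $r_1$, and $M$ cannot vanish there. This contradiction shows that $r_1=\infty$. By \eqref{3.5}, $M'$ is locally H\"older continuous. Together with $V\ne0$, this gives the last assertion.
\end{proof}

\begin{theorem}\label{exist}
A solution $(Y,f,d)$ exists.
\end{theorem}
\begin{proof}
Take $M$ from Theorem~\ref{fixed} and define, for $t\notin i[1,\infty)$,
\begin{equation}\label{3.6}
z(t)=\mu_2t-\frac1\pi\int_1^\infty\frac{\rho\,dr}{t-ir},\qquad\text{so that}\qquad z'(t)=\frac1\pi\int_1^\infty\Big(\frac1{r^2}+\frac1{(t-ir)^2}\Big)\rho\,dr .
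\end{equation}
Then $z(-\bar t)=-\overline{z(t)}$, $z'(0)=0$, $z''(0)=2i\mu_3$, and $z'(-ir)=k(r)$. By \eqref{3.3},
\begin{equation}\label{3.7}
i\big(z(t)+z(-t)\big)=P(1+t^2).
\end{equation}
In particular, $-2\Im z(t)=P(1+t^2)$ for real $t$.

If $\Im t\leqslant0$ and $t\ne0$, then $|t-ir|>r$, so $\Re z'>0$. Hence $z$ is injective in the closed lower half-plane. In this half-plane $z-\mu_2t$ is bounded, and $z'\to\mu_2$ at infinity. Thus $z$ maps the half-plane onto a domain $D=\{y<Y(x)\}$ with a continuous even $Y$. Since $P'(s)<0$ for $s>0$, the function $Y$ is analytic and $Y'>0$ for $x>0$.

To obtain the Bernoulli condition, we consider
$$
R=P(1+t^2)\,z'(t)\,z'(-t).
$$
This function is even in $t$, so it is a holomorphic function of $s\notin(-\infty,0]$. For $s>1$ it equals $P|z'|^2>0$. Differentiating \eqref{3.7}, we eliminate $z'(-t)$:
\begin{equation}\label{3.8}
R=z'(t)\Big(Pz'(t)+it\,\frac{dP^2}{ds}\Big),
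\end{equation}
where we may take $\Im t\leqslant0$. On the lower side of the cut $t=-ir$, so $R=k(kP-\frac12\,dP^2/dr)$. By \eqref{3.5},
$$
\Im R=k(k\rho+M')=0 .
$$
By reflection, $R$ is holomorphic in $\mathbb C\setminus\{0\}$.

Formula \eqref{3.1} gives $|P|\leqslant c|\Im s|^{-1}$ and $|dP^2/ds|\leqslant c|\Im s|^{-3}$. The factor $z'(t)$ in \eqref{3.8} is bounded, so $|R|\leqslant c(1+|s|)^2|\Im s|^{-3}$. By Lemma~\ref{app}, $R$ vanishes at infinity and has at most a pole at $0$. As $s\searrow0$ along the real axis, $V$ and $sV'$ are bounded, whence $R=O(s^{-2})$. Finally, $R(1)=0$ because $z'(0)=0$. Therefore $R=c_0(s-1)/s^2$ with $c_0>0$.

We multiply $\rho$, $\mu_n$, $P$ and $z$ by $(4/c_0)^{1/3}$ and keep the notation. Then
\begin{equation}\label{3.9}
-2\Im z(t)\,|z'(t)|^2=P\,|z'(t)|^2=\frac{4t^2}{(1+t^2)^2},\qquad t\in\mathbb R .
\end{equation}
Put $d=iz(-i)$ and define $f$ by \eqref{2.4}. The function $f$ has the required symmetry and tends to zero at infinity. It is continuous at $z(0)$, since $z''(0)\ne0$. Its only singularity is a simple pole at $-id$ with residue $1$. Conditions \eqref{2.2} follow from \eqref{2.4} and \eqref{3.9}.
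\end{proof}

\section{Uniqueness of the flow and of the Froude number}\label{s4}

In this section $(Y,f,d)$ is an arbitrary solution, and $P$ is the function defined near the upper edge of $\varSigma$ in Section~\ref{s2.2}.

\subsection{The function $P$ near the sink and near infinity}

\begin{lemma}\label{sink}
The function $P$ extends to a half-strip $\overline\varSigma\cap\{\varphi\leqslant\varphi_0\}$. There $\Im P>0$ for $\psi<0$, and $(z+id)P^2\to2i$ uniformly as $\varphi\to-\infty$.
\end{lemma}
\begin{proof}
As $\varphi\to-\infty$, we have $z+id\sim ie^w/c$ and $f\sim-ice^{-w}$, where $c=2/z'(-i)>0$. On $OC$, $P$ is bounded below and $dP/d\varphi=-1/q-q/P$. Hence $P=O(e^{-\varphi})$. Then $dP^2/d\varphi=-2q+O(1)$, so $P^2\sim2ce^{-\varphi}$.

The function $U=e^{w/2}P$ satisfies
$$
\frac{dU}{dw}=\frac U2-\frac{ie^wf}{U}+\frac{ie^{w/2}}{f}.
$$
This equation tends to $U'=U/2-c/U$, and on the upper edge $U$ tends to its equilibrium $\sqrt{2c}$. By continuous dependence on vertical segments of length $\pi$, the function $U$ extends to a half-strip, where $U\to\sqrt{2c}$ and $U'\to0$ uniformly. Thus $d\log P/dw\to-1/2$ and $\arg P=|\psi|(\frac12+o(1))$.
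\end{proof}

\begin{lemma}\label{far}
The function $P$ extends to a neighbourhood of infinity in $\overline{D^+}$, and $z^2P\to4$ there as $z\to\infty$.
\end{lemma}
\begin{proof}
We first construct a solution $P_\infty=4z^{-2}(1+E)$ of \eqref{ode} with $E\to0$. By Lemma~\ref{decay}, $f^2=4z^{-2}(1+\varepsilon(z))$ with $\varepsilon\to0$. In the variable $\zeta=z^3/12$, equation \eqref{ode} becomes
$$
\frac{dE}{d\zeta}=iE+\mathcal N(\zeta,E),\qquad \mathcal N=-i\,\frac{E^2+\varepsilon}{1+E}+\frac{2(1+E)}{3\zeta}.
$$
Let $\varPi_T$ be the part of the image of $\overline{D^+}$ where $|\Re\zeta|+|\Im\zeta|\geqslant T$. For large $T$ it lies in the second, third and fourth quadrants. In the fourth quadrant it is bounded above by the image of $\varGamma$, which is a graph because $Y'\to0$. Hence $\varPi_T$ contains the ray from each of its points $\zeta$ in the direction $-i$ if $\Im\zeta\leqslant0$, and in the direction $-1-i$ if $\Re\zeta\leqslant0$. Consider the equation
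$$
E(\zeta)=\int_\infty^\zeta e^{i(\zeta-\zeta')}\mathcal N(\zeta',E(\zeta'))\,d\zeta',
$$
with integration along these rays. In the third quadrant the two choices agree by Cauchy's theorem. The $L^1$ norm of the kernel is at most $\sqrt2$. For $|E|\leqslant1/10$ and $T\to\infty$, we have $|\mathcal N|\leqslant|E|/9+o(1)$ and $|\partial_E\mathcal N|\leqslant1/3+o(1)$. So for large $T$ the right-hand side is a contraction on the set of continuous functions with $|E|\leqslant1/10$ that are holomorphic inside $\varPi_T$. The same bound on $\varPi_{T'}$, $T'\to\infty$, shows that the fixed point tends to zero at infinity.

It remains to show that $P_\infty=P$ on the far part of $\varGamma$. There $J=P_\infty/P-1\to0$ by Lemma~\ref{decay}. If $J\not\equiv0$, then $J$ has no zeros, by uniqueness for \eqref{ode}. Using \eqref{ode} for both solutions, we get
$$
d\log(P_\infty-P)=\frac{if^2dz}{PP_\infty}=\frac{i\,dz-dP_\infty}{P}.
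$$
On $\varGamma$ the function $P$ is real and $\Re(i\,dz)=dP/2$. Taking real parts gives
$$
d\big(\log|J|+\Re J\big)=-\Big(\frac32+\Re J\Big)\,d\log P .
$$
By \eqref{1.4}, the right-hand side is non-negative for large increasing $x$. This contradicts $J\to0$.
\end{proof}

\subsection{Continuation to the whole strip}

\begin{theorem}\label{cont}
The function $P$ extends holomorphically to $\varSigma$, and $\Im P>0$ in $\varSigma$. The free boundary has no flat points.
\end{theorem}
\begin{proof}
\emph{Step 1: the paths.} Let $W=\int f\,dw=\int f^2dz$ and $\xi=\Re W$. The function $\xi$ is constant on the lower edge, and we take this constant to be zero. We have $\partial_\varphi\xi=q\cos\eta>0$ in $\varSigma$ and on $\varGamma\cap\{x>0\}$. Since $|\partial_\psi\xi|\leqslant q$, we have $\xi\to0$ uniformly as $\varphi\to+\infty$. Since $f\sim-ice^{-w}$, we have $\xi\to-\infty$ as $\varphi\to-\infty$ with $\psi\in(-\pi,0)$ fixed. Thus $(\xi,\psi)\in(-\infty,0)\times(-\pi,0)$ are global coordinates in $\varSigma$.

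We call the level lines $L_\xi$ of $\xi$ \emph{paths} and parametrize them by $-\Im W$. Denoting the derivative along a path by a dot, we have $\dot w=-i/f$, and hence
\begin{equation}\label{4.1}
\dot\psi=-\frac{\cos\eta}{q}<0,\quad \dot x=\frac{\sin2\eta}{q^2},\quad \dot P=\frac1{f^2}-\frac1P,\quad \Im\dot P=\frac{\sin2\eta}{q^2}+\frac{\Im P}{|P|^2}.
\end{equation}
On each path $\varphi$ is bounded above. As $\psi\to-\pi$, the path tends to the sink, because $\xi=0$ on the lower edge; then $x\to0$ and $\eta\to-\pi/2$. As $\psi\to0$, it approaches the upper edge or the sink. By Section~\ref{s2.2} and Lemma~\ref{sink}, $P$ is defined on its initial part. Unless the path starts at a flat point, we have $\eta>0$ and $\Im P>0$ on this part, locally uniformly in $\xi$. At a zero of $\eta$ in $\varSigma$, Lemma~\ref{angle} gives $\dot\eta=-q^{-1}\partial_\psi\eta<0$. So $\eta$ changes sign exactly once along such a path, and $x$ first increases and then decreases.

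\emph{Step 2: exit points.} We continue $P$ along such a path as long as $\Im P>0$. By \eqref{4.1}, $\Im P$ increases while $\eta\geqslant0$. If the continuation stops, it therefore stops at a point $z^*(\xi)$ where $\eta<0$. We call it the \emph{exit point}. The derivative of $P^2$ is bounded near this point, so $P$ has a real limit $p^*(\xi)$ there. For a path that starts at a flat point, we take this point as $z^*(\xi)$ and the value of $P$ there as $p^*(\xi)$. Put $x^*(\xi)=\Re z^*(\xi)>0$, and put $x^*(\xi)=0$ if $L_\xi$ has no exit point. The theorem amounts to the identity $x^*\equiv0$.

By Lemma~\ref{sink}, $x^*=0$ for large negative $\xi$. If $L_\xi$ does not start at a flat point, then $x^*$ is upper semicontinuous at $\xi$. Indeed, let $z_1\in L_\xi$ be any point with $\eta<0$ that is reached with $\Im P>0$. Neighbouring paths reach points close to $z_1$ with $\Im P>0$, and after that $x$ decreases along them.

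\emph{Step 3: $x^*$ has no positive local maximum.} At an interior exit point $\Im f^2>0$. So the inverse equation
\begin{equation}\label{inv}
\frac{dz}{dP}=-\frac{iP}{P-f^2(z)}
\end{equation}
is regular at $(p^*,z^*)$, even if $p^*=0$. Let $Z(P)$ be its local solution with $Z(p^*)=z^*$. By uniqueness, $z=Z(P)$ on the path near the exit point. Along the curve $z=Z(p)$ with real $p$,
\begin{equation}\label{4.3}
\frac{dx}{dp}=\frac{p\,\Im f^2}{|p-f^2|^2},\qquad \frac{d\xi}{dp}=\frac{p^2\,\Im f^2}{|p-f^2|^2}.
\end{equation}
There are three cases.

(a) The exit point is interior and $p^*\ne0$. Then $\Im\dot P<0$ there, so the neighbouring paths exit on the curve $Z(p)$. By \eqref{4.3},
\begin{equation}\label{4.4}
\frac{dp^*}{d\xi}>0,\qquad \frac{dx^*}{d\xi}=\frac1{p^*}.
\end{equation}

(b) The exit point is interior and $p^*=0$. Then $W(Z(P))=W(z^*)+iP^2/2+O(P^3)$. In the $P$-plane, the level lines of $\xi$ form a saddle. Its incoming separatrices are tangent to the real axis and its outgoing separatrices to the imaginary axis. The path $L_\xi$ corresponds to an incoming separatrix. The neighbouring paths on one side of it follow the outgoing separatrix into the lower half-plane. They therefore exit at points $Z(p)$ with small real $p\ne0$. By \eqref{4.3}, $x>x^*(\xi)$ at these points.

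(c) The exit point is a flat point $w_0$. As $P$ is monotone on the edge, $P-P(w_0)\sim-c(w-w_0)^n$ with $c>0$ and an odd $n\geqslant3$. The set $\Im P=0$ contains arcs that leave $w_0$ at the angles $-\pi/n$ and $-\pi+\pi/n$. Near $w_0$ the paths are almost vertical, so the neighbouring paths meet these arcs close to $w_0$. Hence $x^*$ and $p^*$ are continuous at $\xi$. Since $p^*>0$, both increase strictly near $\xi$, by (a).

This proves the claim of Step 3. It also shows that $x^*$ is upper semicontinuous everywhere.

\emph{Step 4: conclusion.} Suppose that $x^*(\xi_0)=x_0>0$. For each $\xi_1\in[\xi_0,0)$, the function $x^*$ attains its maximum on $(-\infty,\xi_1]$. By Step 3, it does so at $\xi_1$. Thus $x^*$ is non-decreasing on $[\xi_0,0)$.

For $\xi$ close to $0$, the path $L_\xi$ starts far out on $\varGamma$. Since $x$ has no interior minimum along it, $x\geqslant x_0$ on its arc from $\varGamma$ to $z^*(\xi)$. On compact subsets of $\overline{D^+}\cap\{x\geqslant x_0\}$, the function $\xi$ is bounded away from zero. Hence these arcs tend uniformly to infinity as $\xi\to0$. On them $P$ is the function of Lemma~\ref{far}, so $p^*\ne0$ and $p^*\to0$. As $x^*$ is non-decreasing, \eqref{4.4} and (c) show that $p^*$ is positive and increasing for $\xi$ close to $0$. This is a contradiction.
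\end{proof}

\begin{lemma}\label{conf}
The function $P$ maps $D^+$ conformally onto a domain
$$
\varOmega=\{p+i\rho\mid \rho>0,\ p>-A(\rho)\}.
$$
The function $A$ is smooth and positive on $(0,\infty)$, and for some $M_0>0$
\begin{equation}\label{4.5}
A(\rho)\sim4\big(12\log\tfrac1\rho\big)^{-2/3}\ \ (\rho\to0),\qquad A(\rho)=\frac{M_0}{\rho}-\frac{4+o(1)}{\rho^2}\ \ (\rho\to\infty).
\end{equation}
\end{lemma}
\begin{proof}
On the ray $z=-ib$, the function $P=-a+i\rho$ is defined for large $b$, with $a\sim4/b^2$ and $\rho\geqslant0$. We continue it upwards by \eqref{wall}. As long as $P\ne0$, this gives the boundary values of the function in Theorem~\ref{cont}.

Suppose that $\rho=0$ for some large $b$. Then $P$ stays real and negative. Its boundary values near the sink are not real, so $P$ must tend to zero at some $b>d$. Just below that point, $\partial_x\Im P=dP/db=1+q^2/P<0$. This contradicts Theorem~\ref{cont}.

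Thus $\rho>0$ for large $b$, and \eqref{wall} gives $a\rho=\int_b^\infty\rho\,db$. This product grows as $b$ decreases. Hence $P$ never vanishes, and $a,\rho>0$ on the whole ray. By \eqref{wall} and Lemmas~\ref{sink} and~\ref{far}, $d\rho/db<0$ and $\rho$ runs from $\infty$ to $0$. So $a=A(\rho)$ with a smooth positive $A$.

On the upper edge, $P$ decreases strictly from $\infty$ to $0$. Thus the function $1/(P+i)$ is continuous on the closure of $D^+$ in the Riemann sphere and injective on its boundary. By the argument principle, $P$ maps $D^+$ conformally onto $\varOmega$.

As $b\to\infty$, \eqref{wall} gives $d\log\rho/db\sim-b^2/4$. So $\log\rho\sim-b^3/12$, and the first formula in \eqref{4.5} follows. As $b\to d$, Lemma~\ref{sink} gives $\rho\sim\sqrt{2/(b-d)}$. With $M_0=\int_d^\infty\rho\,db$, we get $a\rho=M_0-\int_d^b\rho\,db=M_0-(4+o(1))/\rho$.
\end{proof}

\subsection{Comparison of two solutions}

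Let $Z:\varOmega\to D^+$ be the inverse of $P$. Put $X=\Re Z$ and $p_C=-2Y(0)$, and let $\gamma$ be the curve $p=-A(\rho)$. On $\partial D^+\setminus\{O\}$ we have $P\ne f^2$. Indeed, $f^2=Pe^{-2i\eta}$ with $0<\eta\leqslant\pi/2$ on $\varGamma$, $f^2<0<P$ on $OC$, and below $O$ the number $f^2$ is real while $P$ is not. By \eqref{inv}, $Z$ is $C^1$ in $\overline\varOmega\setminus\{0\}$. The harmonic function $X$ has the following properties:
\begin{gather}
X>0\ \text{ in }\varOmega\cup(0,p_C),\qquad X=0\ \text{ on }\gamma\cup[p_C,\infty),\label{4.6}\\
\partial_\rho X=\frac12\ \text{ on }(0,p_C],\qquad Z'=\frac{i(\rho A)'}{\rho\,(i-A')}\ \text{ on }\gamma,\label{4.7}\\
Z\sim2P^{-1/2}\ \text{ as }P\to0,\qquad X\to0\ \text{ as }P\to\infty .\label{4.8}
\end{gather}
The first equality in \eqref{4.7} follows from $\Im Z(p)=-p/2$ and the Cauchy--Riemann equations. The second follows from $dZ=-i\,db$ and the last equation in \eqref{wall}. Conditions \eqref{4.6} and \eqref{4.7} are invariant under the dilation
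$$
Z_\lambda(P)=\lambda Z(P/\lambda),\qquad X_\lambda=\Re Z_\lambda,\qquad A_\lambda(\rho)=\lambda A(\rho/\lambda),
$$
which replaces $\varOmega$ by $\lambda\varOmega$ and $p_C$ by $\lambda p_C$.

\begin{theorem}\label{uniq}
There is at most one solution $(Y,f,d)$.
\end{theorem}
\begin{proof}
We mark the objects of a second solution by a tilde, and put
$$
F_1(\lambda,\rho)=\frac{A_\lambda(\rho)}{\widetilde A(\rho)},\qquad F_2(\lambda,p)=\sqrt p\,\big(X_\lambda(p)-\widetilde X(p)\big).
$$
By \eqref{4.5} and \eqref{4.8}, these functions are jointly continuous for $\lambda\geqslant1$, $\rho\in[0,\infty]$ and $p\in[0,\widetilde p_C]$, with
$$
F_1(\lambda,0)=\lambda,\qquad F_1(\lambda,\infty)=\lambda^2M_0/\widetilde M_0,\qquad F_2(\lambda,0)=2(\lambda^{3/2}-1).
$$
Let $\varLambda$ be the set of $\lambda>1$ for which $F_1\geqslant1$ and $F_2\geqslant0$ everywhere. It is closed in $(1,\infty)$.

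The set $\varLambda$ contains all large $\lambda$. Indeed, both $A$ and $\widetilde A$ are comparable with $(1+\rho)^{-1}(\log(2+1/\rho))^{-2/3}$, so $F_1\geqslant c\lambda(1+\log\lambda)^{-2/3}$. Also $F_2\geqslant\lambda^{3/2}-c'$ for large $\lambda$, by \eqref{4.8}.

We show that $\varLambda$ is open. Let $\lambda\in\varLambda$. Then $\widetilde\varOmega\subset\lambda\varOmega$, and $\widetilde p_C\leqslant\lambda p_C$ by \eqref{4.6}. The function $H=X_\lambda-\widetilde X$ is harmonic in $\widetilde\varOmega$ and non-negative on $\partial\widetilde\varOmega\setminus\{0\}$. It tends to zero at infinity and is $O(|P|^{-1/2})$ at the origin. The maximum principle for $H+\varepsilon\Re(P/i)^{-3/4}$, $\varepsilon\searrow0$, gives $H\geqslant0$. Since $F_2(\lambda,0)>0$, we have $H>0$ in $\widetilde\varOmega$. By Hopf's lemma, the inner normal derivative of $H$ is positive at each of its zeros on $\partial\widetilde\varOmega\setminus\{0\}$. Now we exclude every kind of contact.

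On $(0,\widetilde p_C]$ we have $\partial_\rho H=0$ by \eqref{4.7}. So $H>0$ there, and $F_2>0$ on $[0,\widetilde p_C]$.

If $A_\lambda(\rho)=\widetilde A(\rho)$ for some $\rho\in(0,\infty)$, then the derivatives of these functions agree as well. At the corresponding boundary point $H=0$, and $\nabla H=0$ by \eqref{4.7}. This contradicts Hopf's lemma.

If $F_1(\lambda,\infty)=1$, then \eqref{4.5} gives $A_\lambda-\widetilde A=-(4\lambda^3-4+o(1))\rho^{-2}<0$ for large $\rho$. This contradicts $F_1\geqslant1$.

Thus $F_1>1$ on $[0,\infty]$ and $F_2>0$ on $[0,\widetilde p_C]$. By compactness, $\varLambda$ is open, and so $\varLambda=(1,\infty)$. Letting $\lambda\to1$, we obtain $\widetilde\varOmega\subset\varOmega$ and $\widetilde X\leqslant X$ in $\widetilde\varOmega$. The two solutions can be interchanged, so $\varOmega=\widetilde\varOmega$ and $X=\widetilde X$. For small $p>0$ we have $\Im Z(p)=-p/2=\Im\widetilde Z(p)$, whence $Z=\widetilde Z$. This function determines $D^+=Z(\varOmega)$, $d=iZ(\infty)$ and $f^2=P+iP/Z'$. The sign of $f$ is fixed by its residue.
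\end{proof}

Theorems~\ref{exist} and~\ref{uniq} and formula \eqref{2.1} give the main result.

\begin{theorem}\label{main}
There is a number $\Fr_*>0$ with the following property. For given $m,g,d>0$, problem \eqref{1.1}--\eqref{1.4} has a symmetric solution if and only if $m/\sqrt{gd^3}=\Fr_*$. In this case the solution is unique.
\end{theorem}

\section{The form of the free boundary}\label{s5}

We keep the units $g=1$, $m=2\pi$. The unique solution is given by \eqref{3.6}, normalized as in \eqref{3.9}.

\begin{theorem}\label{shape}
For $x>0$, the function $Y$ is analytic, $Y'>0$ and $Y''<0$. Moreover, $Y\sim-2/x^2$ as $x\to\infty$, and
$$
Y(x)=-\mu_1+\mu_3\mu_4^{-2/3}|x|^{2/3}+O(|x|^{4/3})\quad\text{as }x\to0 .
$$
\end{theorem}
\begin{proof}
Analyticity and monotonicity were obtained in the proof of Theorem~\ref{exist}. The asymptotics follow from Lemma~\ref{decay} and from the expansion $z(t)=-i\mu_1+i\mu_3t^2+\mu_4t^3-i\mu_5t^4+O(t^5)$ of \eqref{3.6}. It remains to prove concavity.

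By \eqref{3.1}, the function $sP$ increases on $(0,\infty)$ to a finite limit $c$. By \eqref{3.4}, the imaginary part of $\log(c/(sP))$ lies in $(0,\pi/2)$ for $\Im s<0$. The Stieltjes representation gives
$$
\log\frac{c}{sP}=\frac2\pi\int_1^\infty\frac{r\,\omega(r)\,dr}{t^2+r^2},\qquad 0\leqslant\omega\leqslant\frac\pi2 .
$$
The function $B(t)=z'(t)(t-i)/t$ is continuous and has no zeros in the closed lower half-plane, including infinity. It is positive on the imaginary axis. By \eqref{3.9}, $|B|^2=4/(sP)$ on the real axis. Hence $\log B$ differs from $\frac1\pi\int_1^\infty\omega\,(r+it)^{-1}dr$ by a real constant. For $t>0$, the inclination of $\varGamma$ is therefore
$$
\eta(t)=\arctan\frac1t-\frac1\pi\int_1^\infty\frac{t\,\omega\,dr}{t^2+r^2}.
$$
Letting $t\to\infty$ in the inequality $t\eta(t)>0$, we find that $\frac1\pi\int_1^\infty\omega\,dr\leqslant1$. Since $(t^2-r^2)/(t^2+r^2)^2<1/(1+t^2)$ for $r\geqslant1$, it follows that
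$$
\eta'(t)=-\frac1{1+t^2}+\frac1\pi\int_1^\infty\frac{t^2-r^2}{(t^2+r^2)^2}\,\omega\,dr<0 .
$$
\end{proof}

\begin{theorem}\label{bounds}
The depth of the cusp and the critical Froude number satisfy
$$
\frac23<\frac{|Y(0)|}{d}<1,\qquad \frac{16\pi^2}{27}<\Fr_*^2<\frac{64\pi^2}{27}.
$$
\end{theorem}
\begin{proof}
By \eqref{3.6}, $|Y(0)|=\mu_1$ and
$$
d=iz(-i)=\mu_1+\frac1\pi\int_1^\infty\frac{\rho\,dr}{r^2(1+r)} .
$$
The last term is less than $\mu_1/2$, which gives the first assertion. It also equals $\theta\mu_3$ for some $\theta\in(\frac12,1)$. Letting $t\to0$ in \eqref{3.9}, we get $\mu_1\mu_3^2=1/2$. Put $\beta=\mu_3/\mu_1$, so that $\beta\in(\frac12,1)$ by Lemma~\ref{key}. Then \eqref{2.1} becomes
$$
\Fr_*^2=\frac{8\pi^2\beta^2}{(1+\theta\beta)^3}.
$$
In the stated ranges, this expression increases with $\beta$ and decreases with $\theta$. The bounds follow.
\end{proof}

\appendix
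\section*{Appendix}
\refstepcounter{section}

The following standard fact was used in the proof of Theorem~\ref{exist}.

\begin{lemma}\label{app}
Let $R$ be holomorphic in $\mathbb C\setminus\{0\}$, and let $|R(s)|\leqslant c(1+|s|)^2|\Im s|^{-3}$. Then $|R(s)|\leqslant c'(1+|s|)^2|s|^{-3}$.
\end{lemma}
\begin{proof}
On a circle $|s|=\delta$ we have $|s^2-\delta^2|=2\delta|\Im s|$. So the function $(s^2-\delta^2)^3(s^2-16\delta^2)^3R(s)$ is bounded by $c_1\delta^9(1+\delta)^2$ on the circles $|s|=\delta$ and $|s|=4\delta$. By the maximum principle, the same bound holds on $|s|=2\delta$. There the polynomial factor is at least $\delta^{12}$ in modulus. Since $\delta>0$ is arbitrary, the lemma follows.
\end{proof}

\end{document}
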